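\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}_{[0,1]}}

\begin{document}

\title[Slow dynamics after spinodal decomposition]{Slow dynamics after spinodal decomposition for the Cahn--Hilliard equation with weak noise in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metastability for the one-dimensional Cahn--Hilliard equation is known for solutions that start with a bounded number of transition layers. We prove it for the patterns that the equation itself produces from an unstable mixture, in the presence of a very weak conservative noise. For data in the spinodal interval, with high probability the two phases separate, and no macroscopic transport of mass takes place up to a time $\exp(c\,\e^{-\theta})$. Here $\e$ is the interface width, $\theta>0$ is an absolute constant and the noise has size $\exp(-\e^{-\theta})$. In particular, the number of layers left at that time still diverges as $\e\to0$. After an initial transient, the same freezing holds for all data of bounded free energy whose mean lies in the spinodal interval. The proof combines a time-reversed variational inequality in $H^{-1}$, the quantization of the energy, and the instability of dense arrays of layers.
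\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Cahn--Hilliard equation with weak noise}
This paper concerns the long time behavior, for small $\e>0$, of the solutions to
\begin{equation}\label{CH}
	du=(-\e^2u_{xx}+W'(u))_{xx}\,dt+\sigma\,\partial_x dB,\qquad x\in\R/\mathbb Z,\qquad W(u)=\tfrac14(u^2-1)^2 .
\end{equation}
For $\sigma=0$ this is the model of phase separation of Cahn and Hilliard \cite{CH}. The last term is the fluctuating flux added by Cook \cite{Cook}. We smooth it at the scale of an interface: $B$ is the Wiener process in $L^2$ with covariance $(1-\e^2\partial_x^2)^{-7}$. For existence and uniqueness of solutions we refer to \cite{DD}. The mean of $u$ is conserved, and the drift is the gradient flow in $H^{-1}$ of
\[
	F_\e[u]=\int_0^1\Big[\frac{\e^2}2u_x^2+W(u)\Big]dx .
\]
The noise will be extremely weak. With absolute constants $\theta,k>0$ fixed in the proof, we assume
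\begin{equation}\label{noise}
	\exp(-\e^{-\theta})\le\sigma\le\e^{k},\qquad\text{and we put}\qquad T_\e:=\sigma^{-1/5}.
\end{equation}
For the weakest noise allowed, $T_\e=\exp(\e^{-\theta}/5)$. Up to the time $T_\e$ the accumulated forcing $\sigma B$ is negligible, and the only role of the noise is to excite instabilities. The initial data satisfy
\begin{equation}\label{data}
	F_\e[u_0^\e]\le M,\qquad \int_0^1u^\e_0\,dx=m\in(-1,1),
\end{equation}
with $M$ and $m$ independent of $\e$. A transition layer has energy of order $\e$, so \eqref{data} leaves room for $\e^{-1}$ layers, or for no layer structure at all. The basic example is a constant in the \emph{spinodal interval} $\{W''<0\}=(-1/\sqrt3,1/\sqrt3)$.

\subsection{Metastability and spinodal decomposition}
The accepted picture of the evolution from such a constant has two stages. First the mixture decomposes into a fine pattern of the phases $\pm1$. Then the pattern coarsens, and in one dimension it does so only at a logarithmic rate \cite{Langer,KaOh}; see \cite{HLL} for a recent numerical study. The rigorous theory treats the two ends of this process.

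At the late end there is the theory of \emph{metastability}. For the Allen--Cahn equation, exponentially slow motion of finitely many layers was proved by a dynamical approach in \cite{CP,FH}. An energy approach was introduced in \cite{BK}, and Chen \cite{Chen} described the whole evolution, generation of the layers included, with the help of the maximum principle. For the Cahn--Hilliard equation the dynamical approach is carried out in \cite{ABF,BX} and, with noise, in \cite{ABK}, and the energy approach in \cite{BH,Grant95}. Folino, Lattanzio and Mascia \cite{FLM,FLM2} extended both to the hyperbolic relaxation of the equation. The conclusion of \cite{FLM}, which is our starting point, is that the primitive of the solution stays close to the primitive of a step function for an exponentially long time, if the initial energy is exponentially close to the minimal one. Scholtes and Westdickenberg \cite{SW} allow an excess comparable with the energy of a layer. In these results for the Cahn--Hilliard equation the number of layers is fixed and $F_\e[u_0^\e]=O(\e)$.

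At the early end, the departure from an unstable constant is analyzed in \cite{Grant93} and, with noise, in \cite{BMW1,BMW2}. For nonconstant data in the spinodal interval, the computations of \cite{BFG} show the quick formation of a microstructure. The limit $\e\to0$ on bounded time intervals is identified in \cite{BBMN} for energetically well prepared data, which for limits with values in $[-1,1]$ means $F_\e[u^\e_0]\to0$. Between the two ends the general tool is the bound of Kohn and Otto \cite{KO}. In a time averaged sense, it shows that a fine pattern needs a time at least of order $\e^{-1}$ to reach the size of the system. We know of no earlier result giving more than an algebraic time for the patterns produced by spinodal decomposition.

Our purpose is to connect the two ends. The main result, Theorem \ref{thm:main}, states that if $u_0^\e\rightharpoonup v$ in $L^2$ and $|v|<1/\sqrt3$ a.e., then
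\begin{equation}\label{intro-main}
	\sup_{0\le t\le T_\e}\|u^\e(t)-v\|_{H^{-1}}\to0,\qquad \sup_{t_0\le t\le T_\e}F_\e[u^\e(t)]\to0
\end{equation}
in probability, for every $t_0>0$. Thus the phases separate at once, and at time $T_\e$ they are still finely mixed in their initial proportions. The theorem also covers \emph{all} data satisfying \eqref{data} with $|m|<1/\sqrt3$: their solutions are frozen in $H^{-1}$ on $[t_\e,T_\e]$, however slowly $t_\e\to\infty$. In microscopic units, a system of length $\Lambda$ with the weakest admissible noise needs a time at least $\exp(c\Lambda^\theta)$ to coarsen. This is a finite size form of a polylogarithmic bound on coarsening.

The energy approach is not available here, since energy is released all the time by the annihilation of layers. We replace it by the following observation. Let $\mu=-\e^2u_{xx}+W'(u)$, and suppose for a moment that $\sigma=0$ and $|u|\le1$. Comparing the solution with its \emph{final} state gives
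\begin{equation}\label{reverse}
	\tfrac12\|u(T)-u(0)\|_{H^{-1}}^2=\int_0^T\!\!\int(u(t)-u(T))\,\mu\,dx\,dt\le\int_0^T\!\!\int(u\mu+|\mu|)\,dx\,dt .
\end{equation}
The last integrand is a duality gap, as in the principle of Brezis and Ekeland \cite{BE}, but for the reversed flow. During coarsening $u$ and $\mu$ have opposite signs in the bulk, so the gap is essentially carried by the short droplets that are evaporating. Where these are sparse, the gap can be absorbed. Where they are dense, they form an unstable array, and the noise forces a flux through it. The total flux is in turn bounded, because the energy stays close to a multiple of the energy of one layer.

The result has limits. The exponent $\theta$ is small, whereas one expects times of order $\exp(c/\e)$. We do not prove a bound uniform in the size of the system, and we do not treat the hyperbolic equation of \cite{FLM}. The noise is essential to the proof. Formally, droplets with finely tuned sizes can shrink all together and move a macroscopic mass in algebraic time, so we do not expect \eqref{intro-main} for all data when $\sigma=0$. The case of $\sigma=0$ with random data is left open.

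Section \ref{sec:layers} collects estimates at a fixed time. Section \ref{sec:escape} contains the two probabilistic arguments. In Section \ref{sec:slow} we prove the main theorem and draw its consequences for the layers.

\section{Transition layer structure}\label{sec:layers}
\subsection{Rescaling and energy estimates}
Put $\Lambda=1/\e$, and measure $x$ in units of $\e$ and $t$ in units of $\e^2$. Then \eqref{CH} holds with $\e=1$ on the torus of length $\Lambda$, with noise amplitude $\sigma\Lambda^{1/2}$. Until Theorem \ref{thm:main} we call this new amplitude $\sigma$, and we set
\[
	S=\log(1/\sigma),\qquad T=\sigma^{-1/4},\qquad R=\Lambda^{100\theta},\qquad\lambda=\Lambda^{-1/100}.
\]
By \eqref{noise}, $S\le R^{1/100}$. We take $k$ so large that $T\ge\Lambda^2T_\e$, and that the fixed powers of $\Lambda$ which multiply powers of $\sigma$ below are harmless.

Throughout, $\Lambda$ is large, and \emph{with high probability} means with probability tending to one as $\Lambda\to\infty$. The constants in $\ls$ and $O(\cdot)$ may depend on $M$ and $m$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$.

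By Doob's inequality, the event
\[
	\cN=\Big\{\sup_{t\le2T}\|\sigma B(t)\|_{H^6}\le\sigma^{5/6}\Big\}
\]
has probability $1-O(\Lambda\sigma^{1/12})$. We always work on $\cN$. We write the solution as $u+z$ with $z=\sigma B_x$, and from now on all quantities refer to $u$:
\[
	\mu=\mu[u]=-u_{xx}+W'(u),\quad E=\int\tfrac12u_x^2+W(u),\quad D=\|\mu_x\|^2,\quad L=-\partial_x^2+W''(u).
\]
Let $U$ be the primitive of $u$ such that $U-mx$ is periodic with mean zero. Then
\begin{equation}\label{Ueq}
	U_t=(\mu+f)_x,\qquad f=\mu[u+z]-\mu[u]=-z_{xx}+(3u^2-1)z+3uz^2+z^3 .
\end{equation}
By parabolic regularity, for $t>0$ the function $u$ is continuous with values in $H^3$, and $u_t\in L^2_{\rm loc}H^1$.

\begin{lem}\label{lem:energy}
For $0<t\le2T$ we have $\|f\|_{H^1}\le\sigma^{3/4}$, $E'\le-\frac12D+\sigma^{3/2}$ and $D'\le3D+\sigma$. In particular $E\ls\Lambda$ and $\int_0^{2T}D\,dt\ls\Lambda$.
\end{lem}
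\begin{proof}
As long as $E\le M\Lambda+1$, we have $\|f\|_{H^1}\ls\Lambda\sigma^{5/6}$ and $\|f\|_{H^3}\ls\Lambda^C\sigma^{5/6}(1+\sqrt D)$. Since $E'=-D-\la\mu_x,f_x\ra$, the first two claims follow, and the bound on $E$ persists. With $v=\mu_{xx}$, the inequality $W''\ge-1$ gives
\[
	D'=-2\la Lv,v+f_{xx}\ra\le-\|v_x\|^2+3\|v\|^2+\sigma(1+D).
\]
It remains to use $\|v\|^2\le\sqrt D\,\|v_x\|$.
\end{proof}

\begin{lem}\label{lem:close}
Let $u,u^\circ\in H^3(I)$, $I=(x_0-2,x_0+2)$, have primitives $U,U^\circ$ and potentials $\mu,\mu^\circ$, and let $|u^\circ|\ls1$. If $\omega$ is small and
$\|U-U^\circ\|_{L^2(I)}+\|\mu_x\|_{L^2(I)}^2+\|\mu^\circ_x\|_{L^2(I)}^2\le\omega$, then
$|u-u^\circ|+|u_x-u_x^\circ|+|\mu-\mu^\circ|\ls\sqrt\omega$ at $x_0$.
\end{lem}
\begin{proof}
The difference $w=u-u^\circ$ solves $-w''+u^3-(u^\circ)^3-w=c+O(\sqrt\omega)$ with $c$ constant. Let $\chi$ be a cutoff in $I$. Testing with $\chi^4$ gives $|c|\ls1+A$, where $A=\int\chi^4(w'^2+w^4)$. Testing with $\chi^4w$ and using $(u^3-(u^\circ)^3)w\ge w^4/4$ gives $A\ls\int\chi^2w^2+\omega(1+A)$. An integration by parts gives $\int\chi^2w^2\ls\omega\sqrt A+\omega^2$. Hence $w=O(\sqrt\omega)$ near $x_0$. The equation then yields the same bound for $c$, $w''$ and $w'$.
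\end{proof}

\subsection{Layered states}
Besides the discrepancy $\xi=W(u)-\frac12u_x^2$, we use the quantities $q_\pm=\xi-\mu(u\mp1)$. They satisfy
\begin{equation}\label{q}
	\xi_x=\mu u_x,\qquad (q_\pm)_x=-\mu_x(u\mp1),\qquad q_+-q_-=2\mu .
\end{equation}
Fix a small constant $a_*>0$. We say that $u$ is \emph{layered} on an interval $I$ if $|u|\le2$ and $|\mu|+|\xi|\le a_*$ on $I$. In that case the zeros of $u$ are simple, its critical values are $\pm1+O(\sqrt{a_*})$, and $\mu$ and $q_\pm$ oscillate on $I$ by $O(|I|^{1/2}\|\mu_x\|_{L^2(I)})$. A \emph{domain} is an interval between two consecutive zeros. If $u$ is layered on the whole torus we just call it layered, and then $|u|\le1.1$ and $|u_x|\le1$. The symmetry $u\mapsto-u$ exchanges $q_+$ and $q_-$, so we state one half of each result.

\begin{lem}\label{lem:domain}
Let $u$ be layered on $I$, and put $\mu_I=\sup_I|\mu|$.

{\rm(a)} Let $u>0$ on an interval $J\subset I$ of length $l$, and let $d$ be the distance to $\partial J$. Then $|u-1|+|u_x|\ls e^{-d}+\mu_I$ on $J$, and $|q_+|\ls e^{-l}+\mu_I^2$ at its midpoint. If $\mu\ge\mu_0>0$ on $J$, then $u-1\ge\mu_0/6-Ce^{-d}$.

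{\rm(b)} Let $|I|\le6R$ and $\nu:=R^2\|\mu_x\|_{L^2(I)}\le a_*$. If $I$ contains a positive domain of length $l$, then on $I$
\[
	ce^{-\sqrt2\,l}-C(\mu_I^2+\nu)\le q_+\le C(e^{-\sqrt2\,l}+\mu_I^2+\nu).
\]
\end{lem}
\begin{proof}
(a) Where $|u|\le0.9$ we have $|u_x|\ge c$. Hence $u\ge0.9$ where $d\ge C$. There $v=u-1$ solves $-v''+u(u+1)v=\mu$ with $1.7\le u(u+1)\le6$, and the maximum principle gives the bounds on $u$. Those on $u_x$ and $q_+$ follow.

(b) Let $x_0$ be a maximum point of $u$ in the domain, $\mu_0=\mu(x_0)$, and $\beta$ the root of $W'=\mu_0$ near $1$. Put
\[
	V(s)=W(s)-W(\beta)-\mu_0(s-\beta),\qquad\alpha=V(u)-\tfrac12u_x^2,\qquad\kappa=\sqrt{W''(\beta)} .
\]
Since $\alpha_x=(\mu-\mu_0)u_x$, on the domain $\alpha=\alpha_0+O(\nu)$, where $\alpha_0=V(u(x_0))\ge0$. Moreover $q_+=\alpha_0+O(\mu_I^2+\nu)$ on $I$. Note that $\sqrt{2V(s)}=\kappa(\beta-s)(1+O(\beta-s))$ is positive on $[0,\beta)$.

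Suppose that $\alpha_0\ge C_1\nu$ with $C_1$ large. Then $V(u)\ge\alpha_0/2$, so $u<\beta$. Where $V(u)\le4\alpha_0$ we have $u_{xx}\le-c\sqrt{\alpha_0}$ and $|u_x|\ls\sqrt{\alpha_0}$. Elsewhere $|u_x|=\sqrt{2V}(1+O(\alpha_0/V))\neq0$. So the first set is an interval of bounded length, and integrating $du/|u_x|$ over the second gives $l=\kappa^{-1}\log(1/\alpha_0)+O(1)$.

If instead $\alpha_0\le C_1\nu$, then $u(x_0)=\beta+O(\sqrt\nu)$ and $u_x^2\le2V+C\nu$, so $l\ge\kappa^{-1}\log(1/\nu)-C$.

In both cases $ce^{-\kappa l}-C\nu\le\alpha_0\ls e^{-\kappa l}+\nu$. Finally $\kappa=\sqrt2+O(\mu_I)$. So $e^{-\kappa l}$ and $e^{-\sqrt2l}$ are comparable if $\mu_Il\le1$, and both are $O(\mu_I^2)$ otherwise.
\end{proof}

Let $c_0=2\sqrt2/3$ be the energy of the standing wave $\Theta(x)=\tanh(x/\sqrt2)$, and define
\[
	X=\int|\xi|+|\mu|\,\big|1-|u|\big|,\qquad\varrho=\sqrt{D\log(1/D)} .
\]

\begin{lem}\label{lem:quant}
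Let $u$ be layered, with mean $m$, with $N$ zeros and with $D\le1/\Lambda$.

{\rm(a)} $|E-c_0N|\ls X$ and $\|\mu\|^2\ls X^2/\Lambda+\Lambda^2D$.

{\rm(b)} If $u(x)\le1$, then $\mu(x)\ls\max\{q_+(x),0\}+\varrho$.
\end{lem}
\begin{proof}
(a) Let $g$ be the odd function equal to $-\frac{(1-s)(2+s)}{3(1+s)}$ for $s>0$. It solves $2Wg'+W'g=2W$, so on each domain
\[
	\tfrac12u_x^2+W(u)=(g(u)u_x)_x+(2g'(u)-1)\xi+g(u)\mu .
\]
The last two terms have integral $O(X)$. The first contributes $\frac43|u_x(y)|=c_0+O(|\xi(y)|)$ for each zero $y$. By \eqref{q}, $|\xi(y)|$ is bounded by the integral of $C(|\xi|+|\mu|)$ over $[y-\frac12,y+\frac12]$, where $|u|\le\frac12$. This proves the first claim.

On $\{\pm u>0\}$, a set of measure at least $c\Lambda$, the integrand of $X$ dominates $|q_\pm|$. Hence $\sup|q_\pm|\ls X/\Lambda+\sqrt{\Lambda D}$, and the second claim follows from \eqref{q}.

(b) Let $\mu_0=\mu(x)>0$, $\ell=8\log(1/\mu_0)$ and $I=(x-\ell,x+\ell)$. If the claim fails with a large constant, then $q_+(x)$ and the oscillations of $\mu$ and $q_-$ on $I$ are at most $\mu_0/4$. Thus $\mu_0/2\le\mu\le2\mu_0$ and $q_-\le-\mu_0$ on $I$.

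At a critical point with $u<0$ we have $q_-=W(u)-\mu(u+1)\ge-\mu^2$. So $I$ contains no negative domain. By Lemma \ref{lem:domain}(a), it contains no interval of length $\ell/2$ on which $u<0$. Therefore $u>0$ on $(x-\ell/2,x+\ell/2)$, and the same lemma gives $u(x)>1$, a contradiction.
\end{proof}

\subsection{Stable states}
We call $u$ \emph{stable} if the lowest eigenvalue of $L$ is larger than $-\lambda$. Let $K\ge1$ be fixed. If $E\ls\Lambda$ and $D\le K/\Lambda$, then the mean and the oscillation of $\mu$ are bounded, and by the maximum principle $u$ is bounded in $C^2$, with bounds depending on $K$. The next proof tests the second variation with $|u_x|$, a device we take from \cite{SZ}.

\begin{lem}\label{lem:stable}
Let $u$ be stable, $E\ls\Lambda$ and $D\le K/\Lambda$.

{\rm(a)} As $\Lambda\to\infty$, uniformly in $u$ and for each fixed $\vartheta>0$,
\[
	|\mu|\le|W'(u)|+o(1),\qquad\int|u^2-1|\le\sqrt3\int|\mu|+o(\Lambda),
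\]
and $|u|\ge1/\sqrt3-o(1)$ on the set $\{|\mu|\ge\vartheta\}$.

{\rm(b)} There is an absolute constant $c_1\in(0,\frac14]$ such that, if $u$ is also layered, then all domains are longer than $c_1\log\Lambda$, and $|q_\pm|\ls\Lambda^{-c_1}$ at every zero of $u$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{crit}
	u_x(y)=0\quad\Longrightarrow\quad|u_{xx}(y)|\ls\lambda^{1/4}.
\end{equation}
Let $\chi$ be a cutoff around $y$ at the scale $\lambda^{-1/2}$, and $\psi=\chi|u_x|$. Since $Lu_x=\mu_x$,
\[
	\la(L+\lambda)\psi,\psi\ra=\int\chi^2u_x\mu_x+(\chi'^2+\lambda\chi^2)u_x^2\ls\lambda^{1/2}.
\]
If $\phi\ge0$ is a bump of unit width with $\phi(y)=1$, then $\la(L+\lambda)\psi,\phi\ra\le-2|u_{xx}(y)|+C(\sqrt D+\lambda)$. The Cauchy--Schwarz inequality for the nonnegative form $L+\lambda$ gives \eqref{crit}.

(a) Any sequence of translates of such states, with $\Lambda\to\infty$, has a subsequence converging in $C^2_{\rm loc}$ to a bounded solution of $-v''+W'(v)=c$ with nonnegative second variation. If $v$ is constant, then $|v|\ge1/\sqrt3$ and $|v^2-1|\le\sqrt3|c|$. Otherwise $v$ has no critical point, by \eqref{crit}. It then joins two roots of $W'=c$ at which $W(s)-cs$ has the same value, so $c=0$ and $v$ is a translate of $\pm\Theta$. The claims follow; for the integral one, sum over intervals of a large fixed length.

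(b) Apply Gronwall's inequality to $Lu_x=\mu_x$, starting from a critical point in a domain of length $l$. Since $|u_x|\ge\frac12$ at its ends, \eqref{crit} gives $1\ls e^{Cl}\lambda^{1/4}$, with $C$ absolute. Next apply Lemma \ref{lem:domain}(a) to the two intervals of length $c_1\log\Lambda$ adjacent to a zero. On their union $I$ we get $|q_\pm|\ls\Lambda^{-c_1}+\mu_I^2$, and the last term is absorbed by \eqref{q}.
\end{proof}

\section{Escape from unstable states}\label{sec:escape}
Randomness enters through the following lemma.

\begin{lem}\label{lem:shift}
Let $t_0$ be a stopping time and let $\cQ\subset\cN\cap\{1\le t_0\le T\}$ be an event. Suppose that for each realization of the noise up to $t_0$ there is $e\ne0$ with $\|e\|_{H^7}\le\Lambda$ and with this property: if two continuations $B,\tilde B$ in $\cQ$ satisfy
\begin{equation}\label{shift}
	\sigma(\tilde B-B)(t)=\zeta\min\{t-t_0,1\}\,e\qquad(t\ge t_0),
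\end{equation}
then $|\zeta|\le\sigma^3$. Then $\mathbb P(\cQ)\le\Lambda\sigma^2$.
\end{lem}
\begin{proof}
Condition on the past. The path $\min\{t-t_0,1\}e$ has Cameron--Martin norm $\|e\|_{H^7}$. So $B(t)-B(t_0)$ is the sum of the normalized path, multiplied by a standard normal variable, and of an independent process. Given the latter, $\cQ$ confines the normal variable to an interval of length $\sigma^2\|e\|_{H^7}$.
\end{proof}

To verify the hypothesis we shift $t_0$ to $0$, and we subtract the \emph{same} function $z=\sigma B_x$ from the two solutions. This gives $u$ and $\tilde u$, equal at time $0$, with
\begin{equation}\label{pair}
	U_t=\mu[u+z]_x,\qquad\tilde U_t=\mu[\tilde u+z]_x+\zeta\one e .
\end{equation}
Since $\|\zeta e\|_{H^6}\le2\sigma^{5/6}$, the bounds that define $\cQ$ below hold for $\tilde u$ up to a constant factor. We write $\delta U=\tilde U-U$, and likewise for other quantities.

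\subsection{Fast instabilities}
\begin{prop}\label{prop:fast}
For each fixed $K$, with high probability the times $t\le T$ at which $D\le K/\Lambda$ and $u$ is not stable form a set of measure at most $\Lambda^{3/2}$.
\end{prop}
\begin{proof}
Put $T_1=\lambda^{-6}$. The part of this set in $[1,T]$ is closed. Cover it with intervals $[t_0,t_0+T_1)$, each starting at its first point not yet covered. For one such stopping time let $\cQ\subset\cN$ be the event $\int_{t_0}^{t_0+T_1}D\le\lambda^{34}$. We show that Lemma \ref{lem:shift} applies. There are at most $T$ intervals, so with high probability none of these events occurs. By Lemma \ref{lem:energy} the measure is then $O(\Lambda\lambda^{-40})=O(\Lambda^{7/5})$.

Let $t_0=0$ and $A=-\partial_xL\partial_x$, with $L$ frozen at time $0$. A partition of unity gives a function $w$ with $\|w\|=1$ and $\la Lw,w\ra\le-\lambda/2$, supported in an interval of length $O(\lambda^{-1/2})$. Subtract from $w$ a bump of width $\lambda^{-3}$ with the same center and the same integral. The bump has $H^1$ norm $O(\lambda^{5/4})$, and the primitive of the difference has squared norm $O(\lambda^{-7/2})$. Hence the lowest eigenvalue $-\nu$ of $A$ satisfies $\lambda^5\le\nu\le\frac14$. Its normalized eigenfunction $e_1$ is bounded in $H^2$. Let $e$ be a Fourier truncation of $e_1$ with $\la e,e_1\ra\ge\frac12$ and $\|e\|_{H^7}\ls1$.

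On $\cQ$, for $t\le T_1$, we have $D\ls\lambda^{14}$ and $\|U(t)-U(0)\|\ls\lambda^{14}$. By Lemma \ref{lem:close}, $u(t)$ and $\tilde u(t)$ are uniformly within $O(\lambda^7)$ of $u(0)$. So $y=e^{-\nu t}\delta U$ solves
\[
	y_t+(A+\nu)y=(cy_x)_x+\zeta e^{-\nu t}\one e,\qquad|c(x,t)|\ls\lambda^7 .
\]
We have $A+\nu\ge0$, $\|y_x\|^2\le\la Ay,y\ra+\|y\|^2$ and $\lambda^7T_1=\lambda$. The energy estimate therefore gives $\|y\|\ls|\zeta|$ and $\int_0^{T_1}\|y_x\|\ls T_1|\zeta|$. Testing with $e_1$ we find $|\la y(T_1),e_1\ra|\ge(\frac14-C\lambda)|\zeta|$. As $\|\delta U(T_1)\|\le1$, it follows that $|\zeta|\ls e^{-1/\lambda}$, which is much smaller than $\sigma^3$.
\end{proof}

\subsection{Dense arrays of layers}
The instabilities that matter at late times have rates as small as $1/T$, and they are felt while other parts of the system evolve much faster. They require a local argument.

Divide the torus into closed \emph{cells} $Q$ of equal length between $R$ and $2R$. Let $\hat Q$ be the union of $Q$ and its two neighbors, and put
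\[
	j_Q=\|\mu_x\|_{L^2(\hat Q)},\qquad a_Q=\max_{\hat Q}\max_\pm|q_\pm|,\qquad n=\lfloor R^{3/4}\rfloor,\qquad\omega=R^{-K_0}.
\]
The absolute constant $K_0$ is chosen in the next proof. Then $\theta$ is fixed so that
\begin{equation}\label{theta}
	R^{3K_0+10}\le\Lambda^{c_1}.
\end{equation}
We call $Q$ \emph{critical} at a given time if $u$ is layered, $D\le1/\Lambda$, the cell $Q$ contains at least $10n$ zeros of $u$, and
\[
	\max\{R^3j_Q,\,R/T\}\le a_Q\le\omega^3 .
\]

\begin{prop}\label{prop:dense}
With high probability, for all cells $Q$ and all $t'\in[1,T]$,
\[
	\int_{t'}^Ta_Q\,\mathbf 1_{\{Q\text{ critical}\}}\,dt\ls R^{K_0+1}\Big(\Lambda+\sum_{\ell\in\mathbb N}\|j_Q\|_{L^2((\ell,\ell+1)\cap(t',T))}\Big).
\]
\end{prop}

The coordinates in the proof are a local version of those of \cite{CP,BX}. The last step is the Rayleigh quotient argument of Agmon and Nirenberg \cite{AN}.

\begin{proof}
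\emph{Step 1: reduction.} Fix $Q$ and a dyadic number $a\in[R/(2T),\omega^3]$. Put $j=j_Q$ and $T_a=\lceil R^{3/10}/a\rceil$. The times in $[1,T]$ at which $Q$ is critical and $a\le a_Q\le2a$ form a closed set. Cover it as before with intervals $[t_0,t_0+T_a)$. For one of them let $\cQ\subset\cN$ be the event
\begin{equation}\label{quiet}
	\int_{t_0}^{t_0+T_a}D\,dt\le\omega,\qquad\sum_{0\le\ell<T_a}\|j\|_{L^2(t_0+\ell,t_0+\ell+1)}\le\omega .
\end{equation}
We shall show that Lemma \ref{lem:shift} applies. There are $O(\Lambda ST)$ such events, so with high probability each interval violates \eqref{quiet}. This bounds the number of intervals contained in $[t',T]$, and at most two others meet $[t',T]$. Each interval contributes $O(R^{3/10})$ to the integral, and there are $O(S)$ values of $a$. The proposition follows.

Let $t_0=0$. By Lemma \ref{lem:domain}(b), every domain in $Q$ satisfies $e^{-\sqrt2l}\ls a$, and $q_\pm\ge-o(a)$ on $\hat Q$. So one of $q_\pm$ is at least $a/2$ on $\hat Q$, and the domains of that sign satisfy $e^{-\sqrt2l}\ge ca$. Among the $n$ middle domains choose one of the other sign with length $O(R^{1/4})$. Give it the index $0$, number the others consecutively, and let $s_i$ be the sign of $u$ on the $i$th. Thus
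\begin{equation}\label{lengths}
	e^{-\sqrt2l_i}\ls a,\qquad e^{-\sqrt2l_{\pm1}}\ge ca,\qquad l_0\ls R^{1/4}.
\end{equation}
Put $\vartheta=\sqrt\omega\ge a^{1/6}$ and $\eta=R^{-2/3}$. In this proof the exponent in $R^C$ never depends on $K_0$. We take $K_0$ so large that every factor $R^C\vartheta$ that occurs is at most $R^{-10}$.

\emph{Step 2: coordinates.} For $b=(b_i)_{|i|\le3n}$ put $h_i=s_i(b_{i-1}-b_i)/2$, so that $l_i:=h_{i+1}-h_i=s_i(b_{i+1}-b_{i-1})/2$. Let $Z^b$ be the continuous function equal to $s_ix+b_i$ on $(h_i,h_{i+1})$, the two outer intervals being unbounded. Define
\[
	U^b=Z^b+\sqrt2\sum_is_i\log\big(1+e^{-\sqrt2|x-h_i|}\big),\qquad u^b=U^b_x,\qquad\rho=\mu[u^b].
\]
Then $u^b$ is a superposition of standing waves, and $\partial_{b_i}U^b=\frac12[\Theta(x-h_i)-\Theta(x-h_{i+1})]$. In the rest of this proof $L=-\partial_x^2+W''(u^b)$. Let $k_i$ be $\Theta'(x-h_i)$, cut off smoothly and evenly at the distance $\frac18\log(1/a)$ from $h_i$, and normalized to have integral one. Let $P_i$ be the compactly supported primitive of $k_i-k_{i+1}$.

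Assume \eqref{lengths}. Put the origin at $h_i$ and let $\tau_0=\min\{\sqrt a,ae^{\sqrt2|x|}\}$. Between the midpoints of the adjacent domains,
\begin{gather*}
	s_iu^b=\Theta+\tau+O(\tau_0^2),\qquad s_i\rho=-3(1-\Theta^2)\tau+O(\tau_0^2),\\
	\tau=2e^{-\sqrt2(l_{i-1}+x)}-2e^{-\sqrt2(l_i-x)}=O(\tau_0).
\end{gather*}
Since $\int(1-\Theta^2)\Theta'e^{\sqrt2x}dx=8/3$ and $\sqrt2/8>1/6$, we obtain
\begin{equation}\label{forces}
\begin{gathered}
	\rho=O(a),\qquad\|Lk_i\|+\|P_i-\partial_{b_i}U^b\|=O(a^{1/6}),\\
	\la\rho,k_i\ra=8s_i\big(e^{-\sqrt2l_i}-e^{-\sqrt2l_{i-1}}\big)+O(a^{7/6}).
\end{gathered}
\end{equation}
These explicit expansions can be differentiated in $b$ with the same bounds. The derivative in $b_{i'}$ of a quantity attached to the $i$th domain carries an additional factor $e^{-|i-i'|}$. In particular $\la\rho,k_{i+1}-k_i\ra$ equals $\partial_{b_i}\sum_{i'}8\sqrt2e^{-\sqrt2l_{i'}}$, up to an error $O(a^{7/6})$ in $C^1$.

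On $\cQ$, for $t\le T_a$, we have $D\ls\omega$ and $\|U(t)-U(0)\|_{L^2(\hat Q)}\ls\omega$. By Lemma \ref{lem:close}, $|\mu|+|\xi|\ls\vartheta$ on $Q$, and the zeros move by $O(\vartheta)$. So \eqref{lengths} persists, and Lemma \ref{lem:domain}(b) gives $|\mu|\ls a+R^2j$ on $Q$.

Define $b^*(t)$ by requiring that the $h_i$ be the zeros of $u(t)$ and that $U^{b^*}=U$ at $h_0$. On each domain with $|i|\le3n-2$, the function $u-u^{b^*}$ is uniformly $o(1)$. This follows from continuous dependence near the zeros and from Lemma \ref{lem:domain}(a) elsewhere. It has boundary values $O(a)$, and it solves a linear equation with potential $W''(u^{b^*})+o(1)$ and source $\mu-\rho$. This Dirichlet problem is uniformly coercive, because $-\partial_x^2+W''(\Theta)\ge\frac32$ on a half-line with a Dirichlet condition at $0$. Hence $U-U^{b^*}=O(R^C(a+j))$ in $H^2$ on these domains.

Let $b^0=b^*(0)$. Keep $b_i=b_i^0$ for $|i|>2n$, and determine the other $b_i(t)$ by
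\begin{equation}\label{orth}
	\la Y,P_i\ra=0\quad(|i|\le2n),\qquad Y=U-U^b,\quad w=Y_x .
\end{equation}
The Jacobian of this system is $-G$, where
\[
	G_{ii'}=\la\partial_{b_{i'}}U^b,P_i\ra-\la Y,\partial_{b_{i'}}P_i\ra=l_i\delta_{ii'}+O(e^{-|i-i'|}).
\]
It is diagonally dominant, since all $l_i$ are large. The implicit function theorem gives a solution with $b-b^0=O(R^C\vartheta)$. As $b^*$ solves \eqref{orth} up to $O(R^C(a+j))$, diagonal dominance also gives $|b_i-b^*_i|\ls R^C(a+j)+2^{|i|-2n}$. Therefore, on the union $J$ of the domains with $|i|\le n+1$,
\begin{equation}\label{Ysmall}
	\|Y\|_{H^2(J)}\ls R^C(a+j).
\end{equation}
Differentiating \eqref{orth} we get
\begin{equation}\label{beq}
	(Gb')_i=\la\mu+f,k_{i+1}-k_i\ra,\qquad\mu=\rho+Lw+3u^bw^2+w^3 .
\end{equation}
The right hand side equals $\la\mu_x+f_x,P_i\ra$, so $|b'|\ls R^C(j+\sigma^{3/4})$.

\emph{Step 3: the difference of the coordinates.} Take $e=P_0$, evaluated at $b^0$. Consider a pair \eqref{pair} in $\cQ$, and suppose for a contradiction that $|\zeta|>\sigma^3$. Step 2 applies to $\tilde u$, with the additional term $\zeta\one\la e,\tilde P_i\ra$ in \eqref{beq}. Put $p=a+j+\tilde j\ls\vartheta$.

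Let $\varphi_i=e^{-\eta|i|}$. Choose a smooth function $\varphi>0$, independent of time, with $\varphi(h_i(b^0))=\varphi_i$ and $|(\log\varphi)'|+|(\log\varphi)''|\ls\eta/l_i$ on the $i$th domain. Let $\chi$ be a fixed cutoff in $J$, equal to one on the domains with $|i|\le n$. Define
\[
	\gamma=(\varphi_i\,\delta b_i)_{|i|\le n},\qquad g=\chi\varphi\,\delta Y .
\]
Since $\eta n\ge\frac12R^{1/12}$, we have $\varphi_n\le\sigma^{30}$. So the terms produced by $\chi$ and by the indices $|i|\ge n-1$ are $O(\sigma^{20})$, whatever the solutions do outside $Q$.

Let $\mathsf G\ge1$ be the Gram matrix of $(P_i)_{|i|\le n}$ at $b^0$. Let $\mathsf H$ be the symmetric matrix with
\[
	\mathsf H\gamma\cdot\gamma=4\sqrt2\sum_ie^{-\sqrt2l_i(b^0)}(\gamma_{i+1}-\gamma_{i-1})^2,
\]
where $\gamma$ is extended by zero. Subtract the two equations \eqref{beq} and multiply by $\varphi_i$. With $\mathsf e$ the coordinate vector of index $0$, we obtain $\mathsf G\gamma'=\mathsf H\gamma+\zeta\one\mathsf G\mathsf e$, up to the following errors in the Euclidean norm.
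\begin{itemize}
\item Commuting the weights with the off-diagonal entries of $\mathsf G$ and $\mathsf H$ costs $O(\eta)(|\gamma'|+a|\gamma|+|\zeta|\one)$. Freezing the coefficients, and the error in \eqref{forces}, cost the same with $R^C\vartheta$ in place of $\eta$.
\item The term $\delta G\,\tilde b'$ costs $R^C(\tilde j+\sigma^{3/4})(|\gamma|+\|g\|)$.
\item The terms containing $w$ or $f$ cost $R^C\vartheta(\|g\|_{H^2}+p|\gamma|)$. Here we use $\la Lw,k_i\ra=\la w,Lk_i\ra$, \eqref{forces}, \eqref{Ysmall} and $|\delta f|\ls\sigma^{5/6}|\delta u|$.
\end{itemize}
Put $y=\mathsf G^{1/2}\gamma$, $y_0=\zeta\mathsf G^{1/2}\mathsf e$ and $\mathsf A=\mathsf G^{-1/2}\mathsf H\mathsf G^{-1/2}$. After absorbing the multiples of $|\gamma'|$, we have
\begin{equation}\label{yeq}
\begin{gathered}
	y'=\mathsf Ay+\one y_0+r,\\
	|r|\ls\eta(a|y|+\one|y_0|)+R^C(j+\tilde j)|y|+R^C\vartheta\|g\|_{H^2}+\sigma^{10}.
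\end{gathered}
\end{equation}
By \eqref{lengths}, $0\le\mathsf A\ls a$ and $\mathsf Ay_0\cdot y_0\ge caR^{-1/4}|y_0|^2$.

\emph{Step 4: the difference of the remainders.} Put
\[
	\|g\|_*^2=\|g_x\|_{H^1}^2+\sum_il_i^{-2}\|g\|^2_{L^2(h_i,h_{i+1})},\qquad d_i=\la g,P_i\varphi_i/\varphi\ra .
\]
We claim that
\begin{equation}\label{coerc}
	\|g\|_*^2\ls R\la Lg_x,g_x\ra+|d|^2 .
\end{equation}
Write $g_x=\sum c_ik_i+v$, with $v$ orthogonal to all $k_i$. The spectral gap of $-\partial_x^2+W''(\Theta)$, a partition of unity and \eqref{forces} give $\la Lg_x,g_x\ra\ge C^{-1}\|v\|_{H^1}^2-Ca^{1/6}|c|^2$. Let $g_i$ be the value of $g$ at the midpoint of the $i$th domain, and $v_i$ the $L^2$ norm of $v$ on this domain and its neighbors. Integrating $g_x$ from the midpoint and using the definition of $d_i$, we find
\[
	|g_i|\ls l_i^{-1}(|c_i|+|c_{i+1}|)+\sqrt R\,v_i+|d_i|,\qquad|c_i|\le|g_i|+|g_{i-1}|+C\sqrt R\,v_i .
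\]
Since all $l_i$ are large, $|c|^2\ls R\|v\|^2+|d|^2$. This bounds $\|g_x\|_{H^1}$ as claimed. Poincar\'e's inequality on the support of each $P_i$ completes the proof of \eqref{coerc}. By \eqref{orth}, $\la\delta Y,P_i\ra=-\la\tilde Y,\delta P_i\ra$, so $|d|\ls R^Cp|\gamma|+\sigma^{20}$.

Now test the equation
\[
	\delta Y_t=(\delta\mu+\delta f)_x-\delta\Big(\sum_ib_i'\,\partial_{b_i}U^b\Big)+\zeta\one e
\]
with $\chi^2\varphi^2\delta Y$. With $\psi=(\log\varphi)'$ we have
\begin{align*}
	(g/\varphi)_x(\varphi g)_x&=g_x^2-\psi^2g^2,\\
	(g/\varphi)_{xx}(\varphi g)_{xx}&=(g_{xx}+\psi^2g)^2-(2\psi g_x+\psi'g)^2 .
\end{align*}
So the part $L\delta w$ of $\delta\mu$ contributes $-\la Lg_x,g_x\ra+O(\eta^2\|g\|_*^2)$. By \eqref{forces} and \eqref{Ysmall}, all remaining terms are bounded by
\[
	R^C\big(\vartheta\|g\|_{H^2}+p|\gamma|+|\gamma'|+|\zeta|\one\big)\|g\|_{H^2}+C\sigma^{20}.
\]
Note that $\eta^2R\to0$ and $\|g\|_{H^2}\ls R\|g\|_*$. Using \eqref{coerc}, and \eqref{yeq} for $\gamma'$, we arrive at
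\begin{equation}\label{geq}
	\frac d{dt}\|g\|^2+R^{-4}\|g\|_{H^2}^2\ls R^C\big(p^2|y|^2+\one|y_0|^2+\sigma^{20}\big).
\end{equation}

\emph{Step 5: growth.} Let $\bar y(t)=\max\{|y_0|,\sup_{s\le t}|y(s)|\}\ge\sigma^3$. Since $\bar y$ is nondecreasing and $p\ge\sigma^{1/4}$, the function $g/\bar y$ satisfies \eqref{geq} with right hand side $R^C(p^2+\one)$. It vanishes at $t=0$. We apply Gronwall's inequality, take square roots on each unit time interval, and sum. By \eqref{quiet},
\[
	\int_0^{T_a}\frac{\|g\|_{H^2}}{\bar y}\,dt\ls R^C\Big(1+\sum_{\ell<T_a}\|p\|_{L^2(\ell,\ell+1)}\Big)\ls R^C .
\]
Inserting this in \eqref{yeq} gives
\begin{equation}\label{rint}
	\int_0^{T_a}\frac{|r|}{\bar y}\,dt\ls\eta\,aT_a+R^C\vartheta\ls R^{-11/30}.
\end{equation}
It follows that $y(1)=y_0+O(R^{-11/30}|y_0|)$. Since $\mathsf A\ge0$, we have $|y|'\ge-|r|$ for $t\ge1$, and so $|y|\ge\bar y/2$ on $[1,T_a]$. There the quotient $\mathsf q=\mathsf Ay\cdot y/|y|^2$ satisfies
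\[
	\mathsf q'=\frac{2|(\mathsf A-\mathsf q)y|^2+2(\mathsf A-\mathsf q)y\cdot r}{|y|^2}\ge-Ca\frac{|r|}{\bar y}.
\]
As $11/30>1/4$, we conclude that $\mathsf q\ge caR^{-1/4}$ on $[1,T_a]$. Therefore
\[
	|y(T_a)|\ge c\,\sigma^3\exp(cR^{1/20}).
\]
The right hand side tends to infinity, because $S\le R^{1/100}$. But $|y|\ls R^C\vartheta$. This contradiction completes the proof.
\end{proof}

\section{Slow motion}\label{sec:slow}
\subsection{Separation of the phases}
We first show that the energy density becomes small.

\begin{prop}\label{prop:gen}
Let $\eta>0$.

{\rm(a)} If $|m|<1/\sqrt3$, there is $K$ such that $E(K\Lambda^2)\le\eta\Lambda$ with high probability.

{\rm(b)} If $u^\e_0\rightharpoonup v$ in $L^2(0,1)$ and $|v|<1/\sqrt3$ a.e., then for each $t_0>0$ we have $E(t_0\Lambda^2)\le\eta\Lambda$ with high probability.
\end{prop}
\begin{proof}
Let $v$ be a function on the long torus with $|v|\le1$ and mean $m$, and let $V$ be its primitive, normalized like $U$. We have
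\[
	\int u_x^2+(u^2-1)^2=-\la U-V,\mu_x\ra+\int v\mu-\int(u^2-1).
\]
So at a time to which Lemma \ref{lem:stable} applies,
\begin{equation}\label{HED}
	E\ls\|U-V\|\sqrt D+\int|\mu|+o(\Lambda).
\end{equation}
The same lemma has a second consequence. If a weighted average of $u$ over an interval lies in a fixed compact part of the spinodal interval, then $\inf|\mu|=o(1)$ on that interval. Below, the implied constants do not depend on $K$. By Lemma \ref{lem:energy}, it suffices to find one earlier time at which $E\le\eta\Lambda/2$.

(a) By Proposition \ref{prop:fast}, there is a time $t\le K\Lambda^2$ at which $u$ is stable and $D\ls1/(K\Lambda)$. Then $\sup|\mu|\ls K^{-1/2}+o(1)$, and we use \eqref{HED} with $v=m$.

(b) We rescale $v$ to the long torus. Let $K$ be a large integer. For one of the numbers $\delta=K^{-i}$, $1\le i\le K$, the integral of $D$ over $[\delta\Lambda^2/K,\delta\Lambda^2]$ is $O(\Lambda/K)$. By Proposition \ref{prop:fast} and \eqref{Ueq}, there is a time in this interval at which $u$ is stable and
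\[
	D\ls(K\delta\Lambda)^{-1},\qquad\|U-V\|^2\ls\delta\Lambda^3/K .
\]
So the first term in \eqref{HED} is $O(\Lambda/K)$.

Let $\phi\ge0$ be a mollifier at the scale $\sqrt\delta\Lambda$. Consider $\phi*(u-v)(x)$ and the oscillation of $\mu$ on the support of $\phi(x-\cdot)$. As functions of $x$, both have squared norm $O(\Lambda/K)$. Hence both are at most $K^{-1/4}$ in absolute value, and $|\phi*v|\le1/\sqrt3-2K^{-1/4}$, outside a set of measure $\beta_K\Lambda$. Here $\beta_K\to0$ as $K\to\infty$, by Lebesgue's theorem. Outside this set $|\mu|\le K^{-1/4}+o(1)$. On it, $\int|\mu|\ls\beta_K^{1/4}\Lambda+o(\Lambda)$, by Lemma \ref{lem:stable}(a) and $\int u^4\ls\Lambda$. We conclude by taking $K$ large.
\end{proof}

\subsection{The reversed variational inequality}
The gap in \eqref{reverse} is not small in regions where $|u|>1$, which relax by ordinary diffusion. We remove these regions by means of two envelopes.

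Let $\cU$ be a primitive of $U$ with $\cU_t=\mu+f$, so that $\cU-mx^2/2$ is periodic. Let $\cU^+$ be the smallest function on $\R$ with $\cU^+\ge\cU$ and $\cU^+_{xx}\le1$. Let $\cU^-$ be the largest with $\cU^-\le\cU$ and $\cU^-_{xx}\ge-1$. Thus $\cU^+-x^2/2$ is the concave envelope of $\cU-x^2/2$. The differences $\cU^\pm-\cU$ are periodic and $C^{1,1}$, and they vanish somewhere.

Put $O^\pm=\{\cU^\pm\ne\cU\}$. Off $O^+$ we have $u\le1$, and $\cU^+_{xx}=u$ a.e. On each component $I$ of $O^+$ we have $\cU^+_{xx}=1$ and $\int_I(u-1)=0$, and $u>1$ somewhere in $I$. For a continuous function $g$, let $g^\pm$ be the continuous function that equals $g$ off $O^\pm$ and is affine on each component of $O^\pm$. Let $g^*=g^++g^--g$. Then $\|g^*_x\|\le3\|g_x\|$ and $\sup|g^*|\le3\sup|g|$.

The value $\cU^+(x)$ is the maximum, over $x_1\le x\le x_2$, of the linear interpolation of $\cU$ between $x_1$ and $x_2$, minus $(x-x_1)(x_2-x)/2$. So it is locally Lipschitz in $t$. At a time of differentiability, its derivative is that of a maximizing chord. Hence $\cU^\pm_t=(\mu+f)^\pm$ a.e. Define
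\[
	\hat U=(\cU^++\cU^--\cU)_x,\qquad\hat u=\hat U_x,\qquad\cA=\int\hat u\mu^*+|\mu^*| .
\]
We have $\hat U_t=(\mu^*+f^*)_x$ and $|\hat u|\le\max\{1,|u|\}$. Moreover
\begin{equation}\label{hatU}
	|(\cU^\pm-\cU)_x|\le\int(|u|-1)_+\ls\sqrt{\Lambda E}.
\end{equation}
If $v$ is independent of time, with $|v|\le1$, mean $m$ and primitive $V$, then
\begin{equation}\label{EVI}
	\frac d{dt}\frac12\|\hat U-V\|^2=\int(v-\hat u)(\mu^*+f^*)\ge\int(1-|v|)|\mu^*|-\cA-C\Lambda\sigma^{3/4}.
\end{equation}

Call a component of $O^\pm$ \emph{long} if its length exceeds $1$. Let $H$ be the sum of $\int_I(u\mp1)^2$ over the long components $I$ of $O^\pm$, for both signs. If $u$ is layered, then $\pm u\ge0.9$ on the other components of $O^\pm$, since they contain a point where $u=\pm1$.

\begin{lem}\label{lem:env}
At almost every time at which $u$ is layered and $D\le1/\Lambda$,
\begin{align}
	\frac d{dt}\int(\cU^+-\cU^-)+\frac H8&\ls\Lambda\varrho+\Lambda^2D+\Lambda\sigma^{3/4},\label{Heq}\\
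	\cA&\ls X+H+\Lambda\varrho+\Lambda^2D .\label{Aeq}
\end{align}
\end{lem}
\begin{proof}
Let $I=(x_1,x_2)$ be a component of $O^+$. At a point of $I$ where $u=1$ we have $q_+=-u_x^2/2\le0$. By \eqref{q}, $q_+\le\sqrt{D}\,\|u-1\|_{L^2(I)}$ on $\bar I$. Since $u\le1$ at the endpoints, Lemma \ref{lem:quant}(b) gives
\begin{equation}\label{muplus}
	\mu^+\ls\varrho+\sqrt{DH}\qquad\text{on }O^+ .
\end{equation}
If $I$ is not long, then $|\mu^+-\mu|\le\sqrt D$ on $I$. If $I$ is long, we use $W'(u)=2(u-1)+(u-1)^2(u+2)$ to get
\[
	\int_I\mu\ge\frac12\int_I(u-1)^2+u_x(x_1)-u_x(x_2).
\]
We claim that $u_x(x_1)\ge-\sqrt D-\frac18\int_I(u-1)^2$. Suppose that $u_x(x_1)<0$, and let $(y',y)$ be the maximal interval around $x_1$ on which $u_x<0$. If $u(y')$ and $u(y)$ are near the same well, then $W''(u)\ge1$ on this interval. Testing $Lu_x=\mu_x$ with $u_x$ then gives $|u_x(x_1)|\le\sqrt D$. Otherwise $u(y)$ is near $-1$. Since $u$ exceeds $1$ somewhere in $I$, the interval $I$ contains $y$ and the subsequent rise of $u$ to $0$. For small $a_*$ this rise takes a length at least $8$, and the claim follows from $|u_x|\le1$.

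The same bound holds for $-u_x(x_2)$, so $\int_I\mu\ge\frac14\int_I(u-1)^2-2\sqrt D$. We sum $\int_I(\mu^+-\mu)$ over the components, argue symmetrically for $O^-$, and apply Young's inequality to $\Lambda\sqrt{DH}$. This gives \eqref{Heq}.

For \eqref{Aeq} we consider three regions. Off $O^+\cup O^-$ the integrand is $u\mu+|\mu|$, with $|u|\le1$. If $u\mu<0$, it equals $|\mu|(1-|u|)$. If $u,\mu\ge0$, it is $O(|q_+|+\varrho)$ by Lemma \ref{lem:quant}(b), and $|q_+|$ is dominated by the integrand of $X$. The case $u,\mu\le0$ is symmetric. On $O^+\setminus O^-$ the integrand is $\mu^++|\mu^+|$ and \eqref{muplus} applies, and $O^-\setminus O^+$ is symmetric. Finally, on $O^+\cap O^-$ the integrand is bounded, and this set has measure at most $H$.
\end{proof}

\begin{lem}\label{lem:X}
If $u$ is layered and stable and $D\le1/\Lambda$, then $X\ls X_1+\Lambda^2D$, where
\[
	X_1=R\sum_{Q\text{ critical}}a_Q+R^4\sqrt{\Lambda D}+R^{-1/5}\Big(H+\int|\mu^*|\Big)+\frac{R\Lambda}T .
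\]
\end{lem}
\begin{proof}
The contribution $X_Q$ of a cell to $X$ is $O(Ra_Q)$. This suffices for the critical cells and for those with $a_Q<\max\{R^3j_Q,R/T\}$. Let $Q$ be any other cell. If $\hat Q$ contains a zero, then by Lemma \ref{lem:stable}(b) and \eqref{theta} we have $a_Q\le\omega^3$. So $Q$ contains fewer than $10n$ zeros, and therefore it contains an interval of length $2S$ on which, say, $u>0$. By Lemma \ref{lem:domain}(a),
\[
	|q_+|\le C(\sigma+a_Q^2+R^2j_Q)\le a_Q/10\qquad\text{on }\hat Q .
\]
Hence $|q_-|$ and $|\mu|$ are comparable with $a_Q$ throughout $\hat Q$. By the same lemma, $\hat Q$ contains no interval of length $2S$ on which $u<0$. The integrand of $X$ is at most $|q_+|+2|\mu||u-1|$. Using Lemma \ref{lem:domain}(a) once more, and $nS\le R^{4/5}$, we get
\[
	X_Q\ls R\sigma+R^3j_Q+\int_Q\mu^2+R^{4/5}a_Q .
\]
The last term is needed only if $u$ has a zero $y$ within the distance $2S$ of $Q$. In that case there are two possibilities. If $[y-\frac12,y+\frac12]\subset O^+\cup O^-$, this interval contributes at least $\frac14$ to $H$, while $R^{4/5}a_Q\le R^{-1/5}$. Otherwise $\mu^*=\mu$ at some point of $\hat Q$, and so
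\[
	a_Q\ls R^{-1}\int_{\hat Q}|\mu^*|+\sqrt R\,\|\mu^*_x\|_{L^2(\hat Q)} .
\]
Summing over the cells gives $X\ls X_1+\|\mu\|^2$. We conclude by Lemma \ref{lem:quant}(a), since $X\ls a_*\Lambda$.
\end{proof}

\subsection{The main theorem}
\begin{prop}\label{prop:freeze}
There is $\eta_0>0$ such that the following holds with high probability. If $1\le t_1\le T$ and $E(t_1)\le\eta\Lambda$ with $\eta\le\eta_0$, then
\[
	\sup_{t_1\le t\le T}\|U(t)-U(t_1)\|\ls\big(\sqrt\eta+(\log\Lambda)^{-1/4}\big)\Lambda^{3/2}.
\]
\end{prop}
\begin{proof}
We assume the conclusions of Proposition \ref{prop:fast}, with $K=1$, and of Proposition \ref{prop:dense}. The rest of the argument is deterministic.

Call a time in $[t_1,T]$ \emph{good} if $D\le\eta_0/\Lambda$ and $u$ is stable. At a good time the mean and the oscillation of $\mu$ are $O(\sqrt{\eta_0})$. So $|u|\le2$, and the mean and the oscillation of $q_+$ are $O(\sqrt{\eta_0})$ as well. Thus $u$ is layered if $\eta_0$ is small. When $D>\eta_0/\Lambda$, we have $\sqrt D\ls\sqrt\Lambda D$ and $\sup|\mu|\ls\Lambda D$. By Proposition \ref{prop:fast}, the times in $[s,T]$ that are not good therefore satisfy
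\begin{equation}\label{bad}
	\int_{\rm bad}\sqrt D\,dt\ls\sqrt\Lambda\,E(s)+\Lambda,\qquad\int_{\rm bad}\sup|\mu|\,dt\ls\Lambda E(s)+\Lambda^{3/2}.
\end{equation}

\emph{Step 1: relaxation.} At good times, Lemma \ref{lem:stable}(b) gives $N\ls\Lambda/\log\Lambda$ and $\sup|\mu|\ls\Lambda^{-c_1}+\sqrt{\Lambda D}$. By Lemma \ref{lem:domain}(a), $E\le C_1\Lambda/\log\Lambda+C\Lambda^2D$. Let $t_2$ be the first time in $[t_1,T]$ at which $E\le2C_1\Lambda/\log\Lambda$, or $T$ if there is none. At good times before $t_2$ we have $\sqrt D\ls\Lambda D/\sqrt E$. By Lemma \ref{lem:energy} and \eqref{bad},
\[
	\int_{t_1}^{t_2}\sqrt D\,dt\ls\sqrt\eta\,\Lambda^{3/2}+\Lambda .
\]
This proves the claim on $[t_1,t_2]$. We now work on $[t_2,T]$, where $E\ls\kappa^2\Lambda$ with $\kappa=(\log\Lambda)^{-1/2}$. Define the finite numbers
\[
	\mathsf x=\Lambda^{-3}\int_{\rm good}X_1\,dt,\qquad\mathsf r=\Lambda^{-2}\int_{\rm good}\varrho\,dt .
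\]

\emph{Step 2: the length of the orbit.} The function $\hat E=E-\sigma^{3/2}t$ satisfies $D\le-2\hat E'$. It passes through $O(\kappa^2\Lambda)$ intervals of length $c_0$. Put $d=\operatorname{dist}(\hat E,c_0\mathbb Z)+\sigma$. By Lemmas \ref{lem:quant}(a) and \ref{lem:X}, at each good time either $d\ls\Lambda^2D$ or $d\ls X_1$.

In the first case $\varrho\ls\Lambda D\sqrt{\log(\Lambda/d)/d}$. Taking $\hat E$ as the variable of integration, we see that these times contribute $O(\Lambda\cdot\kappa^2\Lambda\sqrt{\log\Lambda})=O(\kappa\Lambda^2)$ to $\int\varrho\,dt$. For the second case, the same change of variable gives $\int D/d\,dt\ls\Lambda S$. Since $\varrho\le\sqrt{SD}+\sqrt{S\sigma}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{req}
	\mathsf r\ls\kappa+S\sqrt{\mathsf x}.
\end{equation}

\emph{Step 3: closing the estimates.} By \eqref{hatU}, $0\le\int(\cU^+-\cU^-)\ls\kappa\Lambda^3$. At the times that are not good, the derivative of this integral and $\cA$ are $O(\Lambda\sup|\mu|+\Lambda\sigma^{3/4})$. So Lemma \ref{lem:env}, \eqref{bad} and $\int D\,dt\ls\kappa^2\Lambda$ give
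\begin{equation}\label{HA}
	\int_{\rm good}H\,dt+\int_{t_2}^T\max\{\cA,0\}\,dt\ls(\kappa+\mathsf r+\mathsf x)\Lambda^3 .
\end{equation}
Inequality \eqref{EVI} with $v=m$ then gives $\int_{t_2}^T\!\int|\mu^*|\ls(1+\mathsf r+\mathsf x)\Lambda^3$. Moreover $\int_{t_2}^T\sqrt D\,dt\ls(1+\mathsf r)\Lambda^2$, by \eqref{bad} and because $\sqrt D\le\varrho$ at good times.

It remains to estimate the critical cells. By Lemma \ref{lem:energy}, for integers $\ell\ge1$,
\[
	\sum_Q\|j_Q\|_{L^2(\ell,\ell+1)}\ls\Big(\Lambda\int_\ell^{\ell+1}D\,dt\Big)^{1/2}\ls\sqrt\Lambda\Big(\int_{\ell-1}^\ell\sqrt D\,dt+\sqrt\sigma\Big).
\]
For the first two unit intervals that meet $[t_2,T]$, we bound the middle term by $C\Lambda$ instead. Proposition \ref{prop:dense} now shows that the first term of $X_1$ has time integral $O(R^{K_0+2}(1+\mathsf r)\Lambda^{5/2})$. Collecting the terms of $X_1$ and using \eqref{theta}, we obtain
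\[
	\mathsf x\ls R^{-1/5}(1+\mathsf r+\mathsf x).
\]
Together with \eqref{req} and $S\le R^{1/100}$, this implies $\mathsf x\ls R^{-1/5}$ and $\mathsf r\ls\kappa$.

\emph{Step 4: comparison with the final state.} Fix $t\in[t_2,T]$. Truncate $u(t)$ at $\pm1$, and restore the mean by a convex combination with $1$ or $-1$. This gives $v$ with $|v|\le1$, mean $m$ and $\|v-u(t)\|_{L^1}\ls\kappa\Lambda$. By \eqref{EVI}, \eqref{hatU} and \eqref{HA},
\[
	\|\hat U(t_2)-V\|^2\le\|\hat U(t)-V\|^2+C\kappa\Lambda^3\ls\kappa\Lambda^3 .
\]
Using \eqref{hatU} again, we conclude that $\|U(t)-U(t_2)\|\ls\sqrt\kappa\,\Lambda^{3/2}$.
\end{proof}

We return to the original variables. The $H^{-1}$ norm of a function with mean zero is the $L^2$ norm of its primitive with mean zero.

\begin{thm}\label{thm:main}
There are absolute constants $\theta,k>0$ with the following property. Let $\sigma$ and $T_\e$ be as in \eqref{noise}, and let $u^\e$ be the solution of \eqref{CH} with initial data satisfying \eqref{data}. Then the following limits hold in probability as $\e\to0$.

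{\rm(i)} If $|m|<1/\sqrt3$, $t_\e\to\infty$ and $t_\e\le T_\e$, then
\[
	\sup_{t_\e\le t\le T_\e}\Big(\|u^\e(t)-u^\e(t_\e)\|_{H^{-1}}+F_\e[u^\e(t)]\Big)\to0 .
\]

{\rm(ii)} Suppose that $u_0^\e\rightharpoonup v$ in $L^2$, and that either $|v|<1/\sqrt3$ a.e.\ or $F_\e[u^\e_0]\to0$. Then, for every $t_0>0$,
\[
	\sup_{0\le t\le T_\e}\|u^\e(t)-v\|_{H^{-1}}\to0,\qquad\sup_{t_0\le t\le T_\e}F_\e[u^\e(t)]\to0 .
\]
\end{thm}
\begin{proof}
On $\cN$ the function $z$ is negligible. Up to errors tending to zero, $F_\e$ becomes $E/\Lambda$ after rescaling, and distances in $H^{-1}$ become $\Lambda^{-3/2}$ times the distances between the primitives. Let $\eta\in(0,\eta_0]$.

For (i), apply Proposition \ref{prop:gen}(a), and then Proposition \ref{prop:freeze} and Lemma \ref{lem:energy} from the time $t_1=K\Lambda^2$.

For (ii), take $t_1=\min\{\eta,t_0\}\Lambda^2$. With high probability $E(t_1)\le\eta\Lambda$, by Proposition \ref{prop:gen}(b) in the first case and by Lemma \ref{lem:energy} in the second. Before $t_1$ the primitive moves by $O(\sqrt{t_1\Lambda})=O(\sqrt\eta\,\Lambda^{3/2})$, and after $t_1$ Proposition \ref{prop:freeze} applies.

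In both cases the quantities in the statement are $O(\sqrt\eta)+o(1)$ with high probability, and $\eta$ is arbitrary.
\end{proof}

\subsection{Layer dynamics}
We finish with two consequences for the transition layers. The first says that the pattern created by spinodal decomposition is still fine at time $T_\e$. The second gives, in the presence of the noise, the $L^1$ conclusion of the energy approach \cite{BH,Grant95,FLM} for an arbitrary measurable arrangement of the phases.

\begin{cor}
In the setting of Theorem \ref{thm:main}{\rm(ii)}, the following limits hold in probability.

{\rm(a)} If $|v|<1/\sqrt3$ a.e., the length of the longest interval free of zeros of $u^\e(t)$ tends to $0$, uniformly for $t_0\le t\le T_\e$. In particular, the number of zeros tends to infinity uniformly on this time interval.

{\rm(b)} If $|v|=1$ a.e.\ and $F_\e[u_0^\e]\to0$, then $\sup_{0\le t\le T_\e}\|u^\e(t)-v\|_{L^1}\to0$.
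\end{cor}
\begin{proof}
With high probability the solutions are bounded in $L^4$. So $\int(u^\e(t)-v)\phi\to0$ for each $\phi\in L^2$, uniformly for $t\le T_\e$. Also $|u^\e(t)|\to1$ in $L^2$, uniformly on $[t_0,T_\e]$. In case (b) this holds on $[0,T_\e]$, by Lemma \ref{lem:energy}.

In case (a), divide the torus into finitely many intervals of any fixed small length. If $u^\e(t)$ had no zero on one of them, its average there would be $\pm1+o(1)$. But the average of $v$ lies in the spinodal interval, a contradiction. In case (b), write $\|u^\e-v\|_{L^2}^2=\int\big((u^\e)^2-1\big)-2\int(u^\e-v)v$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.} 20 (1967), 207--229.
\bibitem{ABF} N. D. Alikakos, P. W. Bates and G. Fusco, Slow motion for the Cahn--Hilliard equation in one space dimension, \emph{J. Differential Equations} 90 (1991), 81--135.
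\bibitem{ABK} D. C. Antonopoulou, D. Bl\"omker and G. D. Karali, Front motion in the one-dimensional stochastic Cahn--Hilliard equation, \emph{SIAM J. Math. Anal.} 44 (2012), 3242--3280.
\bibitem{BX} P. W. Bates and J. Xun, Metastable patterns for the Cahn--Hilliard equation, Parts I and II, \emph{J. Differential Equations} 111 (1994), 421--457, and 117 (1995), 165--216.
\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani and M. Novaga, Convergence of the one-dimensional Cahn--Hilliard equation, \emph{SIAM J. Math. Anal.} 44 (2012), 3458--3480.
\bibitem{BFG} G. Bellettini, G. Fusco and N. Guglielmi, A concept of solution and numerical experiments for forward-backward diffusion equations, \emph{Discrete Contin. Dyn. Syst.} 16 (2006), 783--842.
\bibitem{BMW1} D. Bl\"omker, S. Maier-Paape and T. Wanner, Spinodal decomposition for the Cahn--Hilliard--Cook equation, \emph{Comm. Math. Phys.} 223 (2001), 553--582.
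\bibitem{BMW2} D. Bl\"omker, S. Maier-Paape and T. Wanner, Second phase spinodal decomposition for the Cahn--Hilliard--Cook equation, \emph{Trans. Amer. Math. Soc.} 360 (2008), 449--489.
\bibitem{BE} H. Brezis and I. Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps, \emph{C. R. Acad. Sci. Paris S\'er. A} 282 (1976), 971--974.
\bibitem{BH} L. Bronsard and D. Hilhorst, On the slow dynamics for the Cahn--Hilliard equation in one space dimension, \emph{Proc. Roy. Soc. London A} 439 (1992), 669--682.
\bibitem{BK} L. Bronsard and R. V. Kohn, On the slowness of phase boundary motion in one space dimension, \emph{Comm. Pure Appl. Math.} 43 (1990), 983--997.
\bibitem{CH} J. W. Cahn and J. E. Hilliard, Free energy of a nonuniform system. I. Interfacial free energy, \emph{J. Chem. Phys.} 28 (1958), 258--267.
\bibitem{CP} J. Carr and R. L. Pego, Metastable patterns in solutions of $u_t=\e^2u_{xx}-f(u)$, \emph{Comm. Pure Appl. Math.} 42 (1989), 523--576.
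\bibitem{Chen} X. Chen, Generation, propagation, and annihilation of metastable patterns, \emph{J. Differential Equations} 206 (2004), 399--437.
\bibitem{Cook} H. E. Cook, Brownian motion in spinodal decomposition, \emph{Acta Metall.} 18 (1970), 297--306.
\bibitem{DD} G. Da Prato and A. Debussche, Stochastic Cahn--Hilliard equation, \emph{Nonlinear Anal.} 26 (1996), 241--263.
\bibitem{FLM} R. Folino, C. Lattanzio and C. Mascia, Slow dynamics for the hyperbolic Cahn--Hilliard equation in one space dimension, arXiv:1705.08737.
\bibitem{FLM2} R. Folino, C. Lattanzio and C. Mascia, Metastability and layer dynamics for the hyperbolic relaxation of the Cahn--Hilliard equation, arXiv:1811.03997.
\bibitem{FH} G. Fusco and J. K. Hale, Slow-motion manifolds, dormant instability, and singular perturbations, \emph{J. Dynam. Differential Equations} 1 (1989), 75--94.
\bibitem{Grant93} C. P. Grant, Spinodal decomposition for the Cahn--Hilliard equation, \emph{Comm. Partial Differential Equations} 18 (1993), 453--490.
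\bibitem{Grant95} C. P. Grant, Slow motion in one-dimensional Cahn--Morral systems, \emph{SIAM J. Math. Anal.} 26 (1995), 21--34.
\bibitem{HLL} P. Howard, A. Larios and Q. Lin, A new measure of coarseness for solutions to Cahn--Hilliard equations, arXiv:2601.15134.
\bibitem{KaOh} K. Kawasaki and T. Ohta, Kink dynamics in one-dimensional nonlinear systems, \emph{Physica A} 116 (1982), 573--593.
\bibitem{KO} R. V. Kohn and F. Otto, Upper bounds on coarsening rates, \emph{Comm. Math. Phys.} 229 (2002), 375--395.
\bibitem{Langer} J. S. Langer, Theory of spinodal decomposition in alloys, \emph{Ann. Physics} 65 (1971), 53--86.
\bibitem{SW} S. Scholtes and M. G. Westdickenberg, Metastability of the Cahn--Hilliard equation in one space dimension, \emph{J. Differential Equations} 265 (2018), 1528--1575.
\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, \emph{Arch. Rational Mech. Anal.} 141 (1998), 375--400.
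\end{thebibliography}

\end{document}
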